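\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[A short proof of the CLT for the component count]{A short proof of the central limit theorem for the number of excursion set components of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

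\begin{abstract}
Beliaev, McAuley and Muirhead proved that, for a smooth stationary Gaussian field with rapidly decaying correlations, the number of components of an excursion set or level set in a large box satisfies a central limit theorem. We give a short proof of their theorem, under weaker hypotheses. A mountain pass argument bounds the number of components lost under a perturbation by the number of critical points whose value is close to the level. A second moment bound for these points and the Efron--Stein inequality then reduce the theorem to the central limit theorem for i.i.d.\ sums.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a smooth centred stationary Gaussian field on $\R^d$, $d\ge1$, and fix a level $\ell\in\R$. By a \emph{box} we mean an open set $\Lambda=(a_1,b_1)\times\dots\times(a_d,b_d)$, and we write $|\Lambda|$ for its volume. Denote by $N_{\mathrm{ES}}(\Lambda)$ and $N_{\mathrm{LS}}(\Lambda)$ the numbers of connected components of the excursion set $\{f\ge\ell\}$ and of the level set $\{f=\ell\}$ that are contained in $\Lambda$. This paper concerns the fluctuations of these `component counts' in large boxes. Unlike the volume or the Euler characteristic of an excursion set, they are not sums of local contributions, since a change to the field in one place may join or separate arbitrarily large components.

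\subsection{Earlier work on the component count}

The law of large numbers is due to Nazarov and Sodin \cite{ns16}. The first central limit theorem (CLT) was obtained by Beliaev, McAuley and Muirhead \cite[Theorem~1.2]{bmm}, for moving averages of white noise whose kernel decays like $|x|^{-\beta}$ with $\beta>9d$. Following Penrose \cite{pen01}, they resample the noise one cube at a time and apply a martingale CLT. This calls for a moment of order greater than two for the effect of resampling. They obtain it from an isotopy lemma of stratified Morse theory, a quantitative form of Bulinskaya's lemma, and a third moment bound for critical points. The last of these requires a detailed analysis of triples of nearby points. Moment bounds of all orders were later proved in \cite{gs24,al23}, and the martingale method was extended to Betti numbers in \cite{hl24}.

A second approach starts from the covariance formula for topological events of \cite{bmr20}. It gave the variance asymptotics for fields with integrable covariance in \cite{bmmcov}. Recently McAuley \cite{mca26} used it to show that topological functionals are quasi-associated, and deduced the CLT for $d\ge2$ essentially whenever the covariance is integrable. That result allows slower decay than ours, but it rests on the covariance formula and on estimates for the associated pivotal measures.

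\subsection{Statement of the CLT}

Let $W$ be white noise on $\R^d$. The following hypotheses are in force throughout.

\begin{assumption}\label{a:main}
We have $f=q\ast W$, where:
\begin{enumerate}
\item (Non-degeneracy) The kernel $q:\R^d\to\R$ is not identically zero.
\item (Smoothness) $q$ is $C^1$, and $f$ is almost surely $C^3$.
\item (Decay) $|q(x)|+|\nabla q(x)|\le c(1+|x|)^{-\beta}$ for some $c>0$ and $\beta>2d$.
\end{enumerate}
\end{assumption}

\begin{theorem}[CLT for the component count]\label{t:clt}
For each $\ell\in\R$ and $\star\in\{\mathrm{ES},\mathrm{LS}\}$ there is a constant $\sigma\ge0$ with the following property. If $\Lambda_n$ are boxes whose shortest sides tend to infinity, then
\[
\frac{\Var[N_\star(\Lambda_n)]}{|\Lambda_n|}\to\sigma^2
\qquad\text{and}\qquad
\frac{N_\star(\Lambda_n)-\E[N_\star(\Lambda_n)]}{|\Lambda_n|^{1/2}}\xrightarrow{d}\mathcal N(0,\sigma^2).
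\]
\end{theorem}

Assumption~1.1 of \cite{bmm} implies ours: there $q$ is $C^4$, the decay holds with $\beta>9d$, and the covariance is $C^{10}$, so that $f$ is $C^4$ by Kolmogorov's theorem. Taking cubes $(-R,R)^d$, we therefore recover \cite[Theorem~1.2]{bmm} in full. As in that theorem, $\sigma=0$ is not excluded. A sufficient condition for $\sigma>0$ is the subject of a separate result, \cite[Theorem~1.3]{bmm}, which we do not revisit.

\subsection{Ideas of the proof}

We keep from \cite{pen01,bmm} the idea of resampling the noise in one cube and showing that the effect on the count stabilises as the box grows. The rest of the argument has three parts.

The first is a deterministic inequality (Lemma~\ref{l:main}), which replaces the isotopy argument. It is modelled on the stability of persistence diagrams \cite{ceh07}, and its proof imitates the `elder rule' of that subject. We apply it after dividing $f-\ell$ by a decaying weight, and it then gives both the moment bound and the stabilisation. It involves only those critical points whose value is close to the level. Hence we never have to estimate the number of \emph{all} critical points of a cube on a rare event, which is one of the two reasons that \cite{bmm} needs a third moment.

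The other reason is the martingale CLT. In its place we approximate the count by a sum over independent blocks and control the error by the Efron--Stein inequality, for which convergence in $L^2$ is enough. This is a lattice version of an argument of Trinh \cite{tri19} for Poisson functionals. We make the blocks independent by taking conditional expectations.

The last part is a second moment bound (Proposition~\ref{p:crit}). We regard a pair of critical points as a single zero of a uniformly non-degenerate field, so that a first moment estimate applies. This is the two-point case of the method of divided differences \cite{cuz75}, in the form developed in \cite{al23}.

Beyond basic probability and calculus, we use only the Morse lemma, the Jordan--Brouwer theorem, Morrey's inequality, Bulinskaya's lemma and the Efron--Stein inequality.

\subsection{Outline and notation}

Section~\ref{s:stab} treats the stability of the count, and Section~\ref{s:clt} deduces the CLT. The second moment bound is proved in Section~\ref{s:crit}, and the appendix records two standard facts about Gaussian fields. We write $\|\cdot\|_2$ for the norm in $L^2(\mathbb P)$ and $B_z=z+[0,1]^d$ for $z\in\Z^d$. Constants $c>0$ may change from line to line. They may depend on $q$ and $\ell$, but not on any box, point or hyperplane.

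\section{Stability under perturbation}\label{s:stab}

\subsection{A deterministic inequality}

Call $u\in C^3(\R^d)$ \emph{generic} if its critical points are non-degenerate and $0$ is a regular value. Fix such a function and a number $M>0$. If $\Pi$ is either $\R^d$ or a hyperplane normal to a coordinate axis, set
\[
Z_\Pi=\{x\in\Pi:\ \nabla(u|_\Pi)(x)=0,\ |u(x)|\le M\},
\]
where the first condition is void if $\Pi$ is a point. The \emph{walls} of a box $\Lambda$ are the $2d$ hyperplanes containing its faces; they are disjoint from $\Lambda$. Define
\[
Z=Z_{\R^d}\qquad\text{and}\qquad T_\Lambda=\bigcup_{\Pi\text{ a wall of }\Lambda}Z_\Pi\cap\partial\Lambda,
\]
with $T_\emptyset=\emptyset$.

Every point $y$ lies on the boundary of at most two components of $\{u>u(y)\}$. This follows from the implicit function theorem if $y$ is regular, and from the Morse lemma if $y$ is critical. Let $\widehat Z$ be the union of $Z$ and of all the \emph{bounded} components that arise in this way from points $y\in Z$. If $Z$ is finite then $\widehat Z$ is bounded.

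Finally, let $n(\Lambda,\Lambda';g)$ be the number of components of $\{g\ge0\}$ that are contained in $\Lambda'$ but not in $\Lambda$.

\begin{lemma}\label{l:main}
Let $u$ be generic and let $\tilde u$ be continuous with $|u-\tilde u|\le M$. Let $\Lambda\subseteq\Lambda'$ be boxes, where $\Lambda$ may also be empty. Then
\[
n(\Lambda,\Lambda';u)\le n(\Lambda,\Lambda';\tilde u)+3\,\#(Z\cap\Lambda')\,\ind_{\widehat Z\not\subseteq\Lambda}+\#T_\Lambda+2\,\#T_{\Lambda'}.
\]
\end{lemma}

\begin{proof}
Since $0$ is a regular value, the components of $\{u\ge0\}$ are relatively open in this set, and finitely many lie in $\Lambda'$. For each component $C$ counted by $n(\Lambda,\Lambda';u)$, let $x_C$ maximise $u$ over the non-empty compact set $C\setminus\Lambda$. Then $x_C$ is a local maximum of $u$ on $\R^d\setminus\Lambda$. So it is either a critical point of $u$ outside $\overline\Lambda$, or a point of $\partial\Lambda$ which is critical for the restriction of $u$ to a wall. The components with $u(x_C)\le M$ therefore number at most $\#(Z\cap\Lambda')\ind_{\widehat Z\not\subseteq\Lambda}+\#T_\Lambda$.

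List the remaining points $x_C$ as $x_1,\dots,x_k$, and define
\[
O_i=(\R^d\setminus\Lambda')\cup\{x_1,\dots,x_{i-1}\},\qquad t_i=\sup_\gamma\min_\gamma u,
\]
where $\gamma$ runs over paths from $x_i$ to $O_i$. The component of $\{u\ge0\}$ containing $x_i$ misses $O_i$, so $t_i\le0$. Let $U_i$ be the component of $\{u>t_i\}$ containing $x_i$. It is path-connected, so it misses $O_i$ by the definition of $t_i$. In particular $U_i\subseteq\Lambda'$, and the sets $U_i$ are distinct.

\emph{Indices with $t_i<-M$.} Since $u(x_i)>M$, the point $x_i$ lies in a component of $\{\tilde u\ge0\}$. This component is a subset of $\{u\ge-M\}$, and hence of $U_i$. So it lies in $\Lambda'$, contains $x_i\notin\Lambda$, and contains no $x_j$ with $j<i$. There are thus at most $n(\Lambda,\Lambda';\tilde u)$ such indices.

\emph{Indices with $-M\le t_i\le0$.} We claim that $\partial U_i$ contains a point $y_i\in Z\cup T_{\Lambda'}$. Suppose not. As $u=t_i$ on $\partial U_i$, this boundary then contains no critical point of $u$. By the implicit function theorem there is a neighbourhood of $\overline{U_i}$ in which $\{u>t_i\}$ coincides with $U_i$ and $\{u\ge t_i\}$ coincides with $\overline{U_i}$. If $\partial U_i$ met $\partial\Lambda'$ at a point $y$, then $y$ would be a local maximum of $u$ on a wall of $\Lambda'$, because walls miss $U_i$. This would give $y\in T_{\Lambda'}$. Nor does $\partial U_i$ contain any $x_j$, as $u(x_j)>0$. Hence the compact set $\overline{U_i}$ misses the closed set $O_i$, and it has a compact neighbourhood $E$ which misses $O_i$ and satisfies $u<t_i$ on $\partial E$. Every path from $x_i$ to $O_i$ crosses $\partial E$, so $t_i\le\max_{\partial E}u<t_i$. This contradiction proves the claim.

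Since $U_i$ is a component of $\{u>u(y_i)\}$ with $y_i$ on its boundary, each point occurs as $y_i$ for at most two indices. If $y_i\notin T_{\Lambda'}$ then $y_i\in Z\cap\Lambda'$. In that case $x_i\in U_i\subseteq\widehat Z$, so $\widehat Z\not\subseteq\Lambda$. There are thus at most $2\,\#(Z\cap\Lambda')\ind_{\widehat Z\not\subseteq\Lambda}+2\,\#T_{\Lambda'}$ such indices. Adding the three bounds finishes the proof.
\end{proof}

Level sets need no separate treatment, because of the following familiar identity.

\begin{lemma}\label{l:level}
Let $0$ be a regular value of $g\in C^3(\R^d)$. The number of components of $\{g=0\}$ contained in a box $\Lambda$ equals $n(\emptyset,\Lambda;g)+n(\emptyset,\Lambda;-g)$ if $d\ge2$, and differs from this by at most one if $d=1$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear. If $d\ge2$, the Jordan--Brouwer theorem says that each compact component $\Gamma$ of $\{g=0\}$ has a bounded inside and an unbounded outside, and $g$ changes sign across $\Gamma$. So of the components of $\{g\ge0\}$ and of $\{g\le0\}$ that contain $\Gamma$, exactly one is enclosed by $\Gamma$; call it $C(\Gamma)$. By convexity, $C(\Gamma)\subseteq\Lambda$ if and only if $\Gamma\subseteq\Lambda$. The map $\Gamma\mapsto C(\Gamma)$ is injective, since two disjoint hypersurfaces cannot enclose each other. Every compact component $C$ of $\{g\ge0\}$ or $\{g\le0\}$ is in its image: take $\Gamma$ through a point of $C$ farthest from the origin.
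\end{proof}

\subsection{Resampling the noise}\label{s:resample}

For $v\in\Z^d$ let $\omega_v$ be the restriction of $W$ to $B_v$, translated to $B_0$. Then $\omega=(\omega_v)_{v\in\Z^d}$ is an i.i.d.\ family which determines $f$. Let $\omega'$ be an independent copy, and let $\omega^v$ be $\omega$ with $\omega_v$ replaced by $\omega'_v$. For a function $F$ of $\omega$, put
\[
D_vF=F(\omega)-F(\omega^v).
\]
Exchanging $\omega_v$ and $\omega'_v$ reverses the sign of $D_vF$, and so
\begin{equation}\label{e:sym}
\|D_vF\|_2=\sqrt2\,\|(D_vF)^+\|_2 .
\end{equation}
This is why a one-sided inequality suffices in Lemma~\ref{l:main}.

Let $\tilde f$ be the field built from $\omega^0$, which has the same law as $f$. The difference $p=f-\tilde f$ is a centred Gaussian field, and for $|\alpha|\le1$
\begin{equation}\label{e:p}
\|\partial^\alpha p(x)\|_2^2=2\int_{B_0}|\partial^\alpha q(x-y)|^2\,dy\le c(1+|x|)^{-2\beta}.
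\end{equation}
Fix $b\in(2d,\beta)$ and $\theta\in(2d/b,1)$, and set
\[
w(x)=(1+|x|^2)^{-b/2},\qquad \rho(z)=w(z)^{\theta/2}.
\]
Since $b\theta/2>d$, the function $\rho$ is summable over $\Z^d$. From now on the sets $Z_\Pi$, $Z$, $\widehat Z$ and $T_\Lambda$ refer to the choice
\[
u=\frac{f-\ell}{w},\qquad\tilde u=\frac{\tilde f-\ell}{w},\qquad M=1+\sup_{\R^d}\frac{|p|}{w}.
\]
Note that $\{u\ge0\}=\{f\ge\ell\}$, $\{\tilde u\ge0\}=\{\tilde f\ge\ell\}$ and $|u-\tilde u|\le M$. The next estimate is proved in Section~\ref{s:crit}.

\begin{proposition}[Second moment bound]\label{p:crit}
Almost surely $M<\infty$ and $u$ is generic. Moreover, for every $\Pi$ and every $z\in\Z^d$,
\[
\|\#(Z_\Pi\cap B_z)\|_2\le c\rho(z).
\]
\end{proposition}

For a box $\Lambda$ let $I(\Lambda)=\{z\in\Z^d:B_z\cap\overline\Lambda\ne\emptyset\}$. We write $\Lambda\to\R^d$ to mean that $\dist(0,\R^d\setminus\Lambda)\to\infty$.

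\begin{proposition}[Moments and stabilisation]\label{p:stab}
The variables $F_\Lambda=N_{\mathrm{ES}}(\Lambda)$ satisfy:
\begin{enumerate}
\item[(a)] $\|D_0F_\Lambda\|_2\le c\sum_{z\in I(\Lambda)}\rho(z)$ for every box $\Lambda$;
\item[(b)] $D_0F_\Lambda$ converges in $L^2$ to a random variable $\Delta$ as $\Lambda\to\R^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{p:crit} and the triangle inequality give $\|\#Z\|_2<\infty$ and
\begin{equation}\label{e:ZT}
\|\#(Z\cap\Lambda)\|_2\le c\sum_{z\in I(\Lambda)}\rho(z),\qquad
\|\#T_\Lambda\|_2\le c\sum_{z:\,B_z\cap\partial\Lambda\ne\emptyset}\rho(z).
\end{equation}
Lemma~\ref{l:main} with an empty inner box shows that $D_0F_\Lambda\le3\,\#(Z\cap\Lambda)+2\,\#T_\Lambda$. By \eqref{e:sym} and \eqref{e:ZT} this proves (a).

For (b) we check the Cauchy criterion. Two boxes can be compared with their intersection, so it is enough to show that $A_n=D_0(F_{\Lambda_n'}-F_{\Lambda_n})\to0$ in $L^2$ whenever $\Lambda_n\subseteq\Lambda_n'$ and $\Lambda_n\to\R^d$. Put $\tau_n=\#T_{\Lambda_n}+2\,\#T_{\Lambda_n'}$, so that $\|\tau_n\|_2\to0$ by \eqref{e:ZT}. Since $A_n=n(\Lambda_n,\Lambda_n';u)-n(\Lambda_n,\Lambda_n';\tilde u)$, Lemma~\ref{l:main} gives
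\[
(A_n-\tau_n)^+\le3\,\#Z\;\ind_{\widehat Z\not\subseteq\Lambda_n}.
\]
Almost surely $Z$ is finite, so $\widehat Z$ is bounded and the left side vanishes for large $n$. As $\#Z\in L^2$, dominated convergence shows that it tends to zero in $L^2$. Hence $\|A_n^+\|_2\to0$, and we conclude by \eqref{e:sym}.
\end{proof}

\section{Proof of the CLT}\label{s:clt}

\subsection{Approximation by independent blocks}

The Efron--Stein inequality \cite[Theorem~3.1]{blm13} states that
\begin{equation}\label{e:ES}
\Var[F]\le\frac12\sum_{v}\|D_vF\|_2^2
\end{equation}
for a square-integrable function $F$ of finitely many independent variables. It extends to countably many variables by applying it to $\E[F\,|\,\omega_v,|v|\le k]$ and letting $k\to\infty$. Moreover, a real-valued $F$ is automatically square-integrable if the right side is finite. Indeed, truncating $F$ does not increase $|D_vF|$, so Fatou's lemma gives $\E[(F(\omega)-F(\omega'))^2]<\infty$.

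\begin{proposition}\label{p:clt}
Let $(F_\Lambda)$ be real-valued functions of $\omega$, indexed by boxes, such that $F_{\Lambda+v}(\omega)=F_\Lambda((\omega_{z+v})_{z})$ for $v\in\Z^d$. Suppose that they satisfy \textup{(a)} and \textup{(b)} of Proposition~\ref{p:stab}. Then the conclusion of Theorem~\ref{t:clt} holds with $F_\Lambda$ in place of $N_\star(\Lambda)$.
\end{proposition}

\begin{proof}
By (a) and translation, $\|D_vF_\Lambda\|_2\le c\sum_{z\in I(\Lambda)}\rho(z-v)\le c$. In particular $F_\Lambda\in L^2$ by \eqref{e:ES}. Write $F_n=F_{\Lambda_n}$ and $I_n=I(\Lambda_n)$, and note that $\#I_n/|\Lambda_n|\to1$. Since $\rho$ is summable, dominated convergence gives
\begin{equation}\label{e:out}
\sum_{v\notin I_n}\|D_vF_n\|_2^2\le c\sum_{y\in\Z^d}\rho(y)\,\#\{z\in I_n:z-y\notin I_n\}=o(|\Lambda_n|).
\end{equation}

Fix a positive integer $L$. For $j\in\Z^d$ define
\[
Q_j=Lj+(0,L)^d,\qquad J_j=Lj+\{0,\dots,L-1\}^d,\qquad Y_j=\E[F_{Q_j}\,|\,\omega_v,\,v\in J_j].
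\]
The $Y_j$ are i.i.d.\ and square-integrable. Let $S_n=\sum_{j:\,Q_j\subseteq\Lambda_n}Y_j$. If $v\in J_j$ for one of these $j$, then
\[
D_vS_n=\E[D_vF_{Q_j}\,|\,\mathcal G_v],\qquad\text{where }\mathcal G_v=\sigma(\omega_v',\ \omega_z:z\in J_j).
\]
For all other $v$, including all $v\notin I_n$, we have $D_vS_n=0$. In particular $\|D_v(F_n-S_n)\|_2\le c$ for every $v$, uniformly in $n$ and $L$.

Call $v$ \emph{deep} if it lies in some $Q_j\subseteq\Lambda_n$, at distance at least $\sqrt L$ from $\partial Q_j$. Let $\Delta_v$ be the translate of $\Delta$ by $v$. For deep $v$,
\[
\|D_v(F_n-S_n)\|_2\le\|D_vF_n-\Delta_v\|_2+\|\Delta_v-\E[\Delta_v\,|\,\mathcal G_v]\|_2+\|\Delta_v-D_vF_{Q_j}\|_2\le\eps_L,
\]
where $\eps_L$ depends only on $L$ and tends to zero as $L\to\infty$. Here we used (b) for the first and third terms. The second is at most $\|\Delta-\E[\Delta\,|\,\omega_0',\,\omega_z:|z|<\sqrt L]\|_2$, which tends to zero by martingale convergence.

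As $n\to\infty$, at most $(cL^{-1/2}+o(1))|\Lambda_n|$ sites of $I_n$ fail to be deep. So \eqref{e:ES} and \eqref{e:out} give
\begin{equation}\label{e:approx}
\limsup_{n\to\infty}\frac{\Var[F_n-S_n]}{|\Lambda_n|}\le\eta_L^2,\qquad\text{where }\eta_L^2=\eps_L^2+cL^{-1/2}\to0.
\end{equation}

Let $\overline F_n$ and $\overline S_n$ denote $F_n$ and $S_n$ after centring and dividing by $|\Lambda_n|^{1/2}$, and put $\sigma_L^2=L^{-d}\Var[Y_0]$. The sum $S_n$ has $(1+o(1))|\Lambda_n|L^{-d}$ terms. Hence $\|\overline S_n\|_2\to\sigma_L$ and, by the classical CLT, $\overline S_n\xrightarrow{d}\mathcal N(0,\sigma_L^2)$. With \eqref{e:approx} this yields, for $t\in\R$,
\[
\limsup_{n\to\infty}\big|\|\overline F_n\|_2-\sigma_L\big|\le\eta_L,\qquad
\limsup_{n\to\infty}\big|\E[e^{it\overline F_n}]-e^{-t^2\sigma_L^2/2}\big|\le|t|\eta_L.
\]
The first bound implies $|\sigma_L-\sigma_{L'}|\le\eta_L+\eta_{L'}$. So $\sigma_L$ has a finite limit $\sigma$, which does not depend on the sequence $\Lambda_n$. Letting $L\to\infty$ in both bounds completes the proof.
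\end{proof}

\subsection{Application to excursion and level sets}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
For $\star=\mathrm{ES}$, combine Propositions~\ref{p:stab} and~\ref{p:clt}.

For $\star=\mathrm{LS}$, let $N^-(\Lambda)$ count the components of $\{f\le\ell\}$ in $\Lambda$. Proposition~\ref{p:stab}, applied to $-f=(-q)\ast W$ at level $-\ell$, shows that $N^-$ satisfies (a) and (b). These properties are preserved by sums, so Proposition~\ref{p:clt} applies to $N_{\mathrm{ES}}+N^-$. By Lemma~\ref{l:level}, this sum almost surely differs from $N_{\mathrm{LS}}$ by at most one, which affects neither limit.
\end{proof}

\section{Critical points near the level}\label{s:crit}

It remains to prove Proposition~\ref{p:crit}.

\subsection{A Kac--Rice inequality}

For $k>d$, Morrey's inequality states that $\sup|g|^k\le c_k\int_{\R^d}(|g|^k+|\nabla g|^k)$ for $g\in C^1(\R^d)$. We apply it to $g=p/w$. Since $|\nabla w|\le bw$, we get
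\begin{equation}\label{e:M}
\E[M^k]\le c_k+c_k\int_{\R^d}\frac{\E\big[|p(x)|^k+|\nabla p(x)|^k\big]}{w(x)^k}\,dx .
\end{equation}
By \eqref{e:p} the integrand is at most $c_k(1+|x|)^{-k(\beta-b)}$, which is integrable for large $k$. So $M$ has moments of all orders.

A zero of a $C^1$ map between spaces of equal dimension is \emph{non-degenerate} if the derivative there is invertible.

\begin{lemma}\label{l:kr}
Let $\mathcal S$ be an $n$-dimensional Riemannian manifold, and let $(V,H):\mathcal S\to\R\times\R^n$ be a $C^1$ random field which is jointly Gaussian with $p$. Suppose that the zeros of $H$ are almost surely non-degenerate. Suppose also that there is an $A>0$ such that, for all $s\in\mathcal S$, the entries of $V(s)$, $H(s)$ and $\nabla H(s)$ have $L^2$ norm at most $A$, and $\det\Cov[V(s),H(s)]\ge1/A$. Then for every $\eps>0$
\[
\E\big[\#\{s\in\mathcal S:H(s)=0,\ |V(s)|<\eps M\}\big]\le c\,\eps^\theta\,\Vol(\mathcal S),
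\]
where $c$ depends on $(\mathcal S,V,H)$ only through $A$ and $n$.
\end{lemma}

We allow $n=0$, in which case $\mathcal S$ is a point of unit volume and $H$ is absent.

\begin{proof}
Each point being counted has a neighbourhood on which $|V|<\eps M$ and $H$ is a diffeomorphism onto a neighbourhood of $0$. By a change of variables, the count is at most
\[
\liminf_{\eta\to0}\frac1{\Vol\{|y|<\eta\}}\int_{\mathcal S}|\det\nabla H(s)|\,\ind_{|H(s)|<\eta}\,\ind_{|V(s)|<\eps M}\,ds .
\]
The eigenvalues of $\Cov[V(s),H(s)]$ are bounded above and below, so $H(s)$ has uniformly bounded density. Bound the last indicator by $(\eps M/|V(s)|)^\theta$ and apply Fatou's lemma. The expected count is then at most
\[
c\,\eps^\theta\,\Vol(\mathcal S)\sup_{s\in\mathcal S,\,|y|\le1}\E\Big[|\det\nabla H(s)|\,M^\theta\,|V(s)|^{-\theta}\,\Big|\,H(s)=y\Big].
\]

Let $\xi$ be jointly Gaussian with $H(s)$. By Gaussian regression, conditioning on $H(s)=y$ does not increase the variance of $\xi$, and shifts its mean by at most $c\|\xi\|_2$. So $\E[|\xi|^k\,|\,H(s)=y]\le c_k\|\xi\|_2^k$ for every $k$. We apply this to the entries of $\nabla H(s)$, and to $p(x)$ and its derivatives in the conditional form of \eqref{e:M}. It follows that $\det\nabla H(s)$ and $M$ have bounded conditional moments of every order. The conditional variance of $V(s)$ is bounded below, so $\E[|V(s)|^{-\theta'}\,|\,H(s)=y]$ is bounded for any fixed $\theta'\in(\theta,1)$. The supremum is therefore bounded, by H\"older's inequality.
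\end{proof}

\subsection{Counting pairs of critical points}

\begin{proof}[Proof of Proposition~\ref{p:crit}]
We have already seen that $M<\infty$. Let $m$ be the dimension of $\Pi$, and let $\nabla$ denote the gradient along $\Pi$. On $\Pi$ define
\[
V=f-\ell,\qquad a=\nabla\log w,\qquad G=w\nabla u=\nabla f-Va.
\]
Then $|a|\le b$, the derivatives of $a$ are bounded uniformly in $\Pi$, and
\[
Z_\Pi=\{x\in\Pi:G(x)=0,\ |V(x)|\le Mw(x)\}.
\]
If $m=0$, the required bound is the case $n=0$ of Lemma~\ref{l:kr} with $\eps=2w(x)$, where $\Pi=\{x\}$. So assume $m\ge1$. For $x\in\Pi$, $r\in[0,d+1]$ and a unit vector $e\in\mathbb S^{m-1}$ along $\Pi$, write
\[
\delta g=\int_0^1\partial_eg(x+tre)\,dt .
\]
This equals $(g(x+re)-g(x))/r$ if $r>0$, and $\partial_eg(x)$ if $r=0$. Set
\[
H(x,r,e)=(G(x),\delta G)\in\R^{2m}.
\]
Since $f$ is stationary and $C^3$, the fields $V$, $G$ and $H$ are $C^1$, and their values and first derivatives are uniformly bounded in $L^2$.

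\emph{Uniform non-degeneracy.} Put $\gamma=a(x+re)$, so that $\delta G=\delta\nabla f-(\delta f)\gamma-V(x)\,\delta a$. Up to a deterministic shift, the vector $(V(x),H(x,r,e))$ is the image of
\[
\big(f(x),\ \nabla f(x),\ \delta\nabla f-(\delta f)\gamma\big)
\]
under a triangular matrix with unit diagonal. The displayed vector is non-degenerate for every $(r,e,\gamma)$, by Lemma~\ref{l:nondeg}. Indeed, it is a surjective linear image of the values of $(f,\nabla f)$ at $x$ and $x+re$ if $r>0$, and of $(f(x),\nabla f(x),\nabla^2f(x))$ if $r=0$. By stationarity, its covariance depends only on $(r,e,\gamma)$ and on the direction of $\Pi$. The dependence on $(r,e,\gamma)$ is continuous, these parameters range over a compact set, and there are finitely many directions. Hence $\det\Cov[V(x),H(x,r,e)]$ is uniformly bounded below. The same is true of $\det\Cov[V(x),G(x)]=\det\Cov[f(x),\nabla f(x)]$.

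\emph{Genericity.} By Lemma~\ref{l:bul}, almost surely neither $(V,G)$ on $\Pi$ nor $H(\cdot,0,\cdot)$ on $\Pi\times\mathbb S^{m-1}$ has a zero. The first fact says that $0$ is a regular value of $u|_\Pi$. The second says that the zeros of $G$ are non-degenerate. Taking $\Pi=\R^d$ shows that $u$ is generic. The zeros of $H$ with $r>0$ are also non-degenerate: in the coordinates $(x,y)=(x,x+re)$, the map $H$ is $(G(x),G(y))$ multiplied by a smooth invertible matrix.

\emph{Counting.} Let $X=\#(Z_\Pi\cap B_z)$. We may assume that $\Pi$ meets $B_z$. Set
\[
\mathcal S_1=\Pi\cap\big(z+(-1,2)^d\big),\qquad \mathcal S_2=\mathcal S_1\times(0,d+1)\times\mathbb S^{m-1},\qquad \eps=2\sup_{\mathcal S_1}w\le c\,w(z).
\]
Each point of $Z_\Pi\cap B_z$ is a zero of $G$ in $\mathcal S_1$ at which $|V|<\eps M$. Each ordered pair $(x,x+re)$ of distinct such points gives a zero of $H$ in the $2m$-dimensional manifold $\mathcal S_2$ at which $|V(x)|<\eps M$. Applying Lemma~\ref{l:kr} on $\mathcal S_1$ and on $\mathcal S_2$, we obtain
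\[
\E[X^2]=\E[X]+\E[X(X-1)]\le c\,w(z)^\theta=c\,\rho(z)^2 .\qedhere
\]
\end{proof}

\appendix

\section{Two standard facts about Gaussian fields}

\begin{lemma}\label{l:nondeg}
If $(x_j,\alpha_j)$ are finitely many distinct pairs of a point and a multi-index with $|\alpha_j|\le3$, then the Gaussian vector $(\partial^{\alpha_j}f(x_j))_j$ is non-degenerate.
\end{lemma}

\begin{proof}
The variance of $\sum_j\lambda_j\partial^{\alpha_j}f(x_j)$ is a positive multiple of $\int|P(\xi)|^2|\hat q(\xi)|^2\,d\xi$, where $P(\xi)=\sum_j\lambda_j(i\xi)^{\alpha_j}e^{ix_j\cdot\xi}$. Since $q$ is integrable and non-zero, $\hat q$ is continuous and non-zero on some open set. If the variance vanishes, the analytic function $P$ vanishes on that set, and hence everywhere. The functions $\xi^{\alpha_j}e^{ix_j\cdot\xi}$ are linearly independent, so every $\lambda_j$ is zero.
\end{proof}

The second fact is Bulinskaya's lemma. The form below follows by applying \cite[Proposition~6.11]{aw09} in countably many charts.

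\begin{lemma}\label{l:bul}
Let $H$ be a $C^1$ Gaussian field on an $n$-dimensional manifold, with values in $\R^{n+1}$, such that $H(s)$ is non-degenerate for every $s$. Then almost surely $H$ has no zeros.
\end{lemma}

\end{document}
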